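# Universal and Stable Low-Rank Tensor Recovery from Near-Minimal Measurements in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single linear map with $O(nr)$ outputs allows all $n\times n$ matrices of rank $r$ to be recovered stably and efficiently. For tensors of order $d\ge3$, a comparable guarantee has been missing. Existing schemes with a near-minimal number of measurements have no provably efficient decoder, apply only to a tensor fixed in advance, or assume noiseless data. This paper closes the gap up to logarithmic factors in the rank. For the Tucker, tensor-train and hierarchical formats of any fixed order, we construct $O(D\log^2(2r))$ nonadaptive random measurements, where $D$ is the number of parameters of the format. With high probability, a polynomial-time algorithm recovers every tensor in the format from these measurements, with an error proportional to the average noise level. No incoherence or conditioning assumption is made. For tensor trains and hierarchical tensors, the sample size and the running time can also be made polynomial in the order.

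Each measurement is a rank-one measurement of an unfolding, with sensing vectors drawn from random subspaces of geometrically decreasing dimensions. The analysis extends the mixed-norm restricted isometry property (RIP-$\ell_2/\ell_1$) of Chen, Chi and Goldsmith so that it holds jointly across these scales.

## I. Introduction

Multiway arrays arise as higher-order moments, multidimensional signals and many-body states. They are often too large to be stored or observed in full, but many have far fewer degrees of freedom than entries. Four common models for an $n\times\cdots\times n$ tensor of order $d$ are the following.

- *Low Tucker rank:* every single-mode unfolding has rank at most $r$.
- *Low tensor-train rank:* for every $k$, the unfolding that separates the first $k$ modes from the others has rank at most $r$.
- *Low hierarchical rank:* the unfoldings specified by a binary tree have rank at most $r$.
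- *Low CP rank:* the tensor is a sum of $r$ outer products. Its hierarchical rank is then at most $r$.

We ask whether one linear map, with about as many outputs as the model has parameters, permits stable recovery of **all** tensors in the model in **polynomial time**. We obtain such a map from measurements of the form
$$y_i=a_i^\top X^{(t_i)}b_i+\eta_i,\qquad i=1,\dots,m,\tag{1}$$
where $X^{(t_i)}$ is an unfolding of the unknown tensor $X$ and $\eta$ is arbitrary noise.

### A. Motivation

*1) Sketching higher-order moments.* If the instances of a data stream lie in an $r$-dimensional subspace, their moment tensors have Tucker rank at most $r$. A linear sketch can be updated in one pass. When later instances depend on earlier outputs of the system, the tensor is no longer independent of the sketch, so a guarantee for a fixed tensor does not apply.

*2) Fixed acquisition devices.* A sensing operator is often built once and then used indefinitely. A universal guarantee ensures that it has no blind spots within the model.

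*3) Correction of low-rank errors.* The kernel of a universal measurement map is a code that corrects every low-rank error [9]. The number of measurements bounds its redundancy.

### B. Contributions

Our first contribution is a sampling scheme and a decoder with the following properties (Theorems 1 and 2).

1. **Universal recovery:** one draw of the measurements works for the whole model.
2. **Stable recovery:** the noise may be adversarial, and its level need not be known.
3. **Near-minimal measurements:** for fixed order, $m$ is within a factor $O(\log^2(2r))$ of the minimum for the first three models. The same holds for CP rank $r\le\sqrt n$.
4. **Tractability:** the decoder uses convex programs and singular value decompositions, and converges linearly from zero.

The second contribution is a multiscale form of RIP-$\ell_2/\ell_1$. To see why several scales are useful, compress an unfolding to a matrix $GX^{(t)}H^\top$ of size $M\times M$. If $M$ is of order $D$, the compression is faithful on the whole model, but recovering the compressed matrix costs $rD$ measurements. If $M$ is smaller, the compression may annihilate or inflate some singular directions.

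We use all the sizes $M\approx4^{-j}D$. Scale $j$ is responsible only for singular values near $2^{-j}\|X\|_{\mathrm F}$, of which there are $O(4^j)$. We show that the damaged directions, summed over all scales, carry little energy.

### C. Related Work

For matrices, universal and stable recovery from $O(nr)$ measurements follows from the usual restricted isometry property [2], [3]. Rank-one measurements violate that property. Chen, Chi and Goldsmith [1] showed that it suffices to compare the Frobenius norm of the input with the $\ell_1$ norm of the output. Cai and Zhang [4] independently introduced a related condition. This idea underlies our treatment of (1).

For Tucker tensors under i.i.d. Gaussian measurements, Mu et al. [5] showed that $O_d(nr+r^d)$ measurements suffice for an intractable decoder. Their convex decoder uses $O_d(r^{\lfloor d/2\rfloor}n^{\lceil d/2\rceil})$. Rauhut, Schneider and Stojanac [6] proved restricted isometry at nearly the optimal rate for the first three models. Their convergence theorem for iterative thresholding needs an unverified condition on each truncation step, as does its extension to modewise measurements [10]. Methods with spectral initialization require at least order $n^{d/2}$ measurements [7], [8]. Luo and Zhang [8] give evidence that efficient algorithms cannot avoid this cost for the i.i.d. ensemble, which is why we design a different one.

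Designed sketches of size linear in $n$, with efficient decoders, appear in [11]–[13]. Their guarantees concern a tensor chosen before the sketch is drawn. The closest universal result is due to Forbes and Shpilka [9]. For fixed $d$, they recover all tensors of CP rank $r$ from roughly $nr^{\log_2d}$ explicit noiseless measurements, and they leave stability open. To our knowledge, no earlier result combines all four properties above.

Several ingredients come from other settings. Bahmani and Romberg [14] confined sensing vectors to one random subspace in order to sketch sparse low-rank matrices. Multiscale identification followed by estimation and iteration is used for sparse vectors in [15]. Iterating with approximate projections follows [16]. Lemma 3 below is a metric analogue of the subspace designs of [17], and Theorem 2 uses recursive sketching as in [18].

### D. Organization

Section II gives the scheme and its guarantees. Section III develops the mixed-norm isometries. Section IV analyzes the random subspaces and proves Theorem 1. Section V concludes, and the remaining proofs are in the appendices.

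### E. Notations

The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_{\mathrm F}$ and $\|\cdot\|_*$. A *contraction* is a matrix of spectral norm at most one. For a set $t$ of modes, $X^{(t)}$ is the unfolding whose rows are indexed by the modes in $t$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

## II. Multiscale Rank-One Sampling and Its Performance Guarantees

### A. Tensors of Low Tree Rank

Consider real tensors of size $n_1\times\cdots\times n_d$, with $d\ge3$. Let $\mathbb T$ be a rooted tree with leaves $1,\dots,d$, in which every internal vertex has at least two children. It has fewer than $2d$ vertices. Identify each vertex with the set of leaves below it. Write $\mathbb T^\circ$ for the non-root vertices and $\kappa$ for the largest degree.

Given positive integers $\boldsymbol r=(r_t)_{t\in\mathbb T^\circ}$, define
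$$\mathcal M_{\boldsymbol r}=\{X:\operatorname{rank}X^{(t)}\le r_t\text{ for all }t\in\mathbb T^\circ\}.$$
Let $p_t(\boldsymbol r)=n_t$ for a leaf. For an internal vertex, let $p_t(\boldsymbol r)$ be the product of $r_c$ over its children $c$. With the convention $r_{\rm root}=1$, the number of parameters is
$$D=D(\boldsymbol r)=\sum_{t\in\mathbb T}p_t(\boldsymbol r)\,r_t .$$
We assume $r_t\le p_t(\boldsymbol r)$, since larger values do not enlarge the model. Put $\bar r=\max_tr_t$.

A star gives the Tucker format, and a binary tree gives the hierarchical format. Tensor trains of rank $r$ use the internal vertices $\{1,\dots,k\}$, with leaf ranks at most $\min(n,r^2)$.

### B. Sampling Model

Let $\beta$ and $c_\varepsilon$ be small absolute constants and $C_L,C_m$ large ones, chosen in this order. Set
$$\varepsilon=c_\varepsilon d^{-4},\qquad \rho_t=\lceil10/\varepsilon\rceil r_t\quad(t\in\mathbb T^\circ),\qquad \bar D=D(\boldsymbol\rho).$$
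Let $J_t$ be the least integer with $4^{J_t}\ge r_t/\varepsilon$, and let $J=\max_tJ_t$. Let $L$ be the least multiple of $4^J$ that is at least $C_L\varepsilon^{-3}(J+1)\bar D$. Finally, put
$$m_0=\lceil C_m\varepsilon^{-2}L\rceil,\qquad \tau_j=2^{-j},\qquad M_j=\tau_j^2L .$$

The map $\mathcal A$ consists of independent groups of $m_0$ measurements.

- *Reference group.* Fix any $t_\star\in\mathbb T^\circ$. Let $\mathcal A_\star(X)=(a_i^\top X^{(t_\star)}b_i)_{i\le m_0}$, with independent standard Gaussian vectors $a_i,b_i$.
- *Multiscale groups.* For each $t\in\mathbb T^\circ$ and $0\le j\le J_t$, draw matrices $G_j,H_j$ with $M_j$ rows and i.i.d. $\mathcal N(0,1/M_j)$ entries. Draw standard Gaussian vectors $u_{ji},v_{ji}\in\mathbb R^{M_j}$, and set
$$\mathcal B_j(Y)=(u_{ji}^\top Yv_{ji})_{i\le m_0},\qquad \mathcal A_{t,j}(X)=\mathcal B_j(G_jX^{(t)}H_j^\top).$$
Also draw a standard Gaussian vector $\xi_j\in\mathbb R^{m_0}$, which is used only by the decoder.

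All draws are independent, and their dependence on $t$ is suppressed. Every measurement has the form (1), with $\mathbb Eaa^\top=I$ and $\mathbb Ebb^\top=I$.

### C. Recovery Algorithm

Start from $X_0=0$, and obtain $X_{k+1}$ from $X_k$ as follows.

1. *Normalize.* Form $z=y-\mathcal A(X_k)$, with blocks $z_\star$ and $z_{t,j}$. Put $\gamma=8\|z_\star\|_1/(\beta m_0)$. If $\gamma=0$, set $X_{k+1}=X_k$ and skip the remaining steps.
2. *Estimate the compressed unfoldings.* For each $t$ and $j$, take the data $w_j=z_{t,j}/\gamma$. Let $\hat Y_j$ solve
$$\min_Y\ \frac1{m_0}\|w_j+\xi_j-\mathcal B_j(Y)\|_1+\tau_j\|Y\|_*\tag{2}$$
to within $\varepsilon/(J+1)$ in objective value.
3. *Build subspaces, from the leaves upward.* Let $Q_t=I$ at a leaf. Otherwise, let $Q_t$ be the Kronecker product of orthonormal bases of the spaces $V_c$ of its children. For each $j$, take the leading $4^j$ left singular vectors of $(G_jQ_t)^\top\hat Y_j$, or all of them if there are fewer. Let $P_t$ project orthogonally onto the span of all these vectors, and set $V_t=\operatorname{range}(Q_tP_t)$.
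4. *Fit.* Let $\mathcal V$ be the tensor product of the spaces $V_c$ over the children of the root. Choose $\hat E\in\mathcal V$ minimizing $\|z_\star-\mathcal A_\star(\hat E)\|_1$.
5. *Truncate.* Put $Z=X_k+\hat E$. Let $\pi_t$ project the modes in $t$ onto the leading $r_t$ left singular vectors of $Z^{(t)}$. Obtain $X_{k+1}$ by applying all the $\pi_t$ to $Z$, parents before children.

Step 5 is the hierarchical SVD [19]. Running times are counted in real arithmetic, with the SVD and convex programming treated as standard polynomial-time subroutines.

### D. Recovery of Low-Rank Tensors

**Theorem 1.** *The map $\mathcal A$ has*
$$m\le d^{C\kappa}\,D\log^2(2\bar r)$$
*outputs. With probability at least $1-e^{-D}$, the following holds simultaneously for all $X\in\mathcal M_{\boldsymbol r}$, all $\eta\in\mathbb R^m$ and all $k\ge0$. On input $y=\mathcal A(X)+\eta$, the iterates lie in $\mathcal M_{\boldsymbol r}$ and satisfy*
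$$\|X_k-X\|_{\mathrm F}\le2^{-k}\|X\|_{\mathrm F}+d^{C}\log(2\bar r)\,\frac{\|\eta\|_1}{m}.\tag{3}$$
*Each iteration takes time polynomial in $m$ and the number of entries of $X$.*

Theorem 1 has the following consequences.

1. **Exact recovery without noise.** If $\eta=0$, the iterates converge to $X$ at a rate independent of its singular values.
2. **Near-optimal sample size.** Table I lists the bounds for fixed $d$, with $n_i=n$ and $r\le n$. For the lower bounds, note that $\mathcal A$ must be injective on every linear space contained in the model. After fixing the unused modes, all four models contain $\mathbb R^n\otimes\mathbb R^r$. The first three also contain $(\mathbb R^r)^{\otimes d}$, $\mathbb R^r\otimes\mathbb R^n\otimes\mathbb R^r$ and $(\mathbb R^r)^{\otimes3}$, respectively.
3. **Imperfect structure.** For any tensor $X$ and any $X'\in\mathcal M_{\boldsymbol r}$, the bound (3) applies to $X'$ with noise $\eta+\mathcal A(X-X')$. For a fixed pair, $\mathbb E\|\mathcal A(X-X')\|_1/m\le\|X-X'\|_{\mathrm F}$.

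**Table I. Summary of Main Results for Fixed Order**

| Structure | Necessary | Sufficient by Theorem 1 |
|---|---|---|
| Tucker rank $r$ | $\Omega(nr+r^d)$ | $O((nr+r^d)\log^2(2r))$ |
| Tensor-train rank $r$ | $\Omega(nr^2)$ | $O(nr^2\log^2(2r))$ |
| Hierarchical rank $r$ | $\Omega(nr+r^3)$ | $O((nr+r^3)\log^2(2r))$ |
| CP rank $r$ | $\Omega(nr)$ | $O((nr+r^3)\log^2(2r))$ |

*Remark 1.* In the last row, the algorithm recovers the tensor in hierarchical format. It does not compute a CP decomposition.

### E. Extension to Tensors of High Order

When $d$ is large, dense sensing vectors are too long to store. For binary trees, which include tensor trains, they can be avoided.

**Theorem 2.** *Let $\mathbb T$ be binary. There is a variant of $\mathcal A$ for which the sample bound, the probability bound and (3) still hold. Its storage size and the cost of each iteration are polynomial in $d$, $\max_in_i$ and $\bar r$, with the iterates kept in hierarchical format.*

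*Proof.* See Appendix F. ∎

## III. Approximate $\ell_2/\ell_1$ Isometry for Low-Rank Tensors

We say that an event has *overwhelming probability* if it fails with probability at most $\exp(-C'(J+1)\bar D)$, where $C'$ can be made as large as needed by increasing $C_L$ and $C_m$. Since $d\le1/\varepsilon\le4^J$, any $O(d^2(J+1))$ such events hold together with probability at least $1-e^{-D}$.

### A. Covering the Model

Call a set *simple* if it is the image, under a multilinear map, of a product of at most $2d$ unit balls of normed spaces of total dimension at most $\bar D$.

**Lemma 1.** *Let $\mathcal S$ be simple and $0<\delta\le1$. There is $\mathcal N\subset\mathcal S$ of size at most $(5d/\delta)^{\bar D}$ with the following property. For each $U\in\mathcal S$, some $U_0\in\mathcal N$ satisfies*
$$\psi(U-U_0)\le\delta\sup_{\mathcal S}\psi\qquad\text{for every seminorm }\psi .$$

*Proof.* In each ball, take a $\delta/(2d)$-net with at most $(1+4d/\delta)^{\dim}$ points. Replace the arguments of the multilinear map one at a time. Each replacement changes the image by $\delta/(2d)$ times an element of $\mathcal S$. ∎

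We use the following simple sets of contractions.

- At a leaf, $\mathcal Q_t=\{\alpha I_{n_t}:|\alpha|\le1\}$, and $\mathcal U_t$ consists of all $n_t\times\rho_t$ contractions.
- At an internal vertex, $\mathcal Q_t=\{\bigotimes_cU_c:U_c\in\mathcal U_c\}$, where $c$ ranges over the children. The set $\mathcal U_t$ consists of the products $QT$, where $Q\in\mathcal Q_t$ and $T$ is a $p_t(\boldsymbol\rho)\times\rho_t$ contraction.
- To define $\mathcal W_t$, regard each rank as a label on the edge to the parent. Delete the subtree of $t$, root the remainder at the parent of $t$, and apply the recursion for $\mathcal U$, with $\rho_t$ columns at the new root. Changing the root does not change the number of entries of any factor.

A matrix is regarded as belonging to one of these sets if it does so after zero columns are inserted.

When a set of modes is partitioned, the column space of its unfolding lies in the tensor product of the column spaces for the parts. Two facts follow. The set $\mathcal U_{\rm root}$ is exactly $\{X\in\mathcal M_{\boldsymbol\rho}:\|X\|_{\mathrm F}\le1\}$. Also, for $X\in\mathcal M_{\boldsymbol\rho}$, the compact SVD $X^{(t)}=U\Sigma W^\top$ has $U\in\mathcal U_t$ and $W\in\mathcal W_t$. The same construction shows that the unit ball of $\mathcal M_{2\boldsymbol r}$ is simple.

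### B. RIP-$\ell_2/\ell_1$ of the Reference Group

The argument of [1, Proposition 1 and Corollary 1] carries over to tree formats.

**Proposition 1.** *With overwhelming probability, every $X\in\mathcal M_{\boldsymbol\rho}$ satisfies*
$$\tfrac14\|X\|_{\mathrm F}\le\frac1{m_0}\|\mathcal A_\star(X)\|_1\le2\|X\|_{\mathrm F}.\tag{4}$$

*Proof.* See Appendix A. ∎

### C. A Joint RIP-$\ell_2/\ell_1$ across Scales

Fix $t$, and let sums over $j$ run from $0$ to $J_t$. Since $m_0\ge C_mM_j$, the standard Gaussian embedding estimates show that, with overwhelming probability,
$$\frac1{m_0}\sum_i\langle v_{ji},x\rangle^2\le4\|x\|^2,\qquad \frac1{m_0}\sum_i|\langle v_{ji},x\rangle|\ge\frac12\|x\|\tag{5}$$
for all $j$ and $x$. The same holds for the $u_{ji}$.

Condition on vectors $v_{ji}$ satisfying (5), and define
$$\hat f_j(R)=\frac1{m_0}\|\mathcal B_j(R)+\xi_j\|_1,\qquad f_j(R)=\mathbb E_{u,\xi}\hat f_j(R)=\frac{\sqrt{2/\pi}}{m_0}\sum_i\sqrt{1+\|Rv_{ji}\|^2}.$$
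The purpose of $\xi_j$ is to make $f_j$ smooth. For a sequence $\Delta=(\Delta_j)$ of $M_j\times M_j$ matrices, put
$$h(\Delta)=\sum_j\big(\|\Delta_j\|_{\mathrm F}^2+\tau_j\|\Delta_j\|_*\big),\qquad \mathcal K=\{\Delta:h(\Delta)\le1\}.$$

The next bound does not deteriorate with the number of scales.

**Proposition 2.** *For any fixed matrices $R_j$, with probability at least $1-e^{-L}$ over $u$ and $\xi$,*
$$\sup_{\Delta\in\mathcal K}\Big|\sum_j\big[(\hat f_j-f_j)(R_j-\Delta_j)-(\hat f_j-f_j)(R_j)\big]\Big|\le\varepsilon .\tag{6}$$

*Proof.* See Appendix B. ∎

**Definition 1.** A sequence $(Z_j)$ is *negligible* if $Z_j=B_j+N_j$ with
$$\|B_j\|\le C\tau_j,\qquad\sum_j\tau_j^2\operatorname{rank}N_j\le C\varepsilon .$$
Here $C$ is an absolute constant, independent of $c_\varepsilon$, $C_L$ and $C_m$.

**Lemma 2.** *There is an absolute constant $\beta_0\in(0,1/2]$ with the following property. Let $Y_j=R_j+K_j$, where*
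$$\|R_j\|\le\tau_j/8,\qquad\|R_j\|_{\mathrm F}\le1,\qquad\sum_j\tau_j^2\operatorname{rank}K_j\le\beta_0,\tag{7}$$
*and suppose that (5) and (6) hold. Run (2) on the data $w_j=\mathcal B_j(Y_j)+\zeta_j$, where $\sum_j\|\zeta_j\|_1\le\varepsilon m_0$. Then $(\hat Y_j-Y_j)$ is negligible.*

*Proof.* See Appendix C. ∎

*Remark 2.* Lemma 2 places no bound on the size of $K_j$. This is what allows us to tolerate the directions inflated by $G_j$ and $H_j$.

## IV. Approximate Isometry up to Low-Rank Errors

### A. Random Subspaces at Several Scales

At the smaller dimensions, $G_j$ need not be injective on the subspaces of interest. It is still nearly isometric outside a few directions, and their number is controlled jointly over $j$.

**Lemma 3.** *Fix $t$. Let $\mathcal S$ be a union of at most two simple sets of contractions with at most $\bar D/r_t$ columns. With overwhelming probability, the following hold for all $U,U'\in\mathcal S$.*

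*(a) For every $j$, $\|G_jU\|\le6\cdot2^J$.*

*(b) If $l_j$ is the number of singular values of $U^\top(G_j^\top G_j-I)U'$ exceeding $\varepsilon$, then $\sum_j\tau_j^2l_j\le\varepsilon$.*

*Proof.* See Appendix D. ∎

We apply this lemma to $G_j$ with $\mathcal S=\mathcal U_t\cup\mathcal Q_t$, and to $H_j$ with $\mathcal S=\mathcal W_t$. The condition on the number of columns holds because $\bar D\ge p_t(\boldsymbol\rho)\rho_t$ and both factors are at least $r_t$.

### B. Identification of the Singular Subspaces

**Lemma 4.** *Fix $t$. With overwhelming probability, the following holds for all $X\in\mathcal M_{2\boldsymbol r}$ with $\|X\|_{\mathrm F}\le\beta$, all $(\zeta_j)$ with $\sum_j\|\zeta_j\|_1\le\varepsilon m_0/2$, and all $Q\in\mathcal Q_t$ with orthonormal columns. Run (2) on $w_j=\mathcal A_{t,j}(X)+\zeta_j$, and form $P$ from $Q$ as in Step 3. Then*
$$\|(I-P)Q^\top X^{(t)}\|_{\mathrm F}\le C\sqrt\varepsilon .$$

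*Proof.* See Appendix E. ∎

The lemma is uniform in $X$ and $Q$, so the same measurements can be reused in every iteration.

### C. Proof of Theorem 1

We have $m\le2d(J+1)m_0$, $\bar D\le\lceil10/\varepsilon\rceil^\kappa D$ and $J+1\le C\log(d)\log(2\bar r)$. These give the bound on $m$. The running time follows from the description of the algorithm.

Assume that (4) holds and that the event of Lemma 4 occurs for every $t$. Put $E=X-X_k\in\mathcal M_{2\boldsymbol r}$ and $\nu=\|\eta\|_1/m_0$. We claim that
$$\|X_{k+1}-X\|_{\mathrm F}\le\tfrac12\|E\|_{\mathrm F}+Cd\,\nu/\varepsilon .\tag{8}$$
If $\gamma=0$, then (4) gives $\|E\|_{\mathrm F}\le4\nu$, which proves (8). Suppose that $\gamma>0$.

*Identification.* By construction, $\dim V_t\le\sum_j4^j\le6r_t/\varepsilon$. Hence $Q_t\in\mathcal Q_t$, and $E-Z\in\mathcal M_{\boldsymbol\rho}$ for every $Z\in\mathcal V$.

First suppose that $\nu\le\varepsilon\|E\|_{\mathrm F}/2$. Then (4) gives $\|E\|_{\mathrm F}\le\beta\gamma\le24\|E\|_{\mathrm F}$, so Lemma 4 applies to $E/\gamma$. Let $\Pi_t$ project the modes in $t$ onto $V_t$. Since $Q_tQ_t^\top$ is the product of the projectors $\Pi_c$ of the children,
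$$\|(I-\Pi_t)E\|_{\mathrm F}\le\sum_{c\text{ child of }t}\|(I-\Pi_c)E\|_{\mathrm F}+C\sqrt\varepsilon\,\|E\|_{\mathrm F}.$$
Summing up the tree gives $\operatorname{dist}(E,\mathcal V)\le Cd\sqrt\varepsilon\|E\|_{\mathrm F}$.

In the other case, $\operatorname{dist}(E,\mathcal V)\le\|E\|_{\mathrm F}\le2\nu/\varepsilon$. Thus, in both cases,
$$\operatorname{dist}(E,\mathcal V)\le Cd\sqrt\varepsilon\,\|E\|_{\mathrm F}+2\nu/\varepsilon .\tag{9}$$

*Fitting.* Compare $\hat E$ with the point of $\mathcal V$ nearest to $E$. Optimality and (4) give
$$\|E-\hat E\|_{\mathrm F}\le8\operatorname{dist}(E,\mathcal V)+8\nu .\tag{10}$$

*Truncation.* Once $\pi_t$ has been applied, the unfolding at $t$ has rank at most $r_t$. Each later projection acts either on modes inside $t$ or on modes disjoint from $t$, so it cannot increase this rank. Therefore $X_{k+1}\in\mathcal M_{\boldsymbol r}$.

For $Z=X_k+\hat E$, telescoping and the optimality of the truncated SVD give
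$$\|Z-X_{k+1}\|_{\mathrm F}\le\sum_{t\in\mathbb T^\circ}\|Z-\pi_tZ\|_{\mathrm F}\le(2d-2)\|Z-X\|_{\mathrm F}.$$
Hence $\|X_{k+1}-X\|_{\mathrm F}\le2d\|E-\hat E\|_{\mathrm F}$. Together with (9) and (10), this proves (8) when $c_\varepsilon$ is small enough.

Iterating (8) and using $\nu\le2d(J+1)\|\eta\|_1/m$ yields (3). ∎

## V. Conclusions and Future Work

For the Tucker, tensor-train and hierarchical formats of fixed order, requiring universality, stability and polynomial running time together costs at most a factor $O(\log^2(2r))$ in the number of measurements. Several questions remain.

- We do not know whether the logarithmic factors in the sample size and in (3) can be removed. The dependence on $d$ has not been optimized.
- Our measurements are random, and have rank one across a single unfolding. It would be useful to obtain explicit measurements, or outer products of $d$ vectors, at the same rate.
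- For CP rank $r\gg\sqrt n$, the term $r^3$ exceeds the number of parameters.

## Appendix A. Proof of Proposition 1

For fixed $X$, we have $\mathbb E|a^\top X^{(t_\star)}b|=\sqrt{2/\pi}\,\mathbb E\|X^{(t_\star)}b\|$. By the inequalities of Minkowski and Jensen, this lies between $(2/\pi)\|X\|_{\mathrm F}$ and $\sqrt{2/\pi}\|X\|_{\mathrm F}$. The variable $a^\top X^{(t_\star)}b$ has sub-exponential norm at most $C\|X\|_{\mathrm F}$.

Put $\psi(X)=\|\mathcal A_\star(X)\|_1/m_0$. Bernstein's inequality [21, Proposition 5.16] gives
$$0.6\|X\|_{\mathrm F}\le\psi(X)\le\|X\|_{\mathrm F}$$
with probability at least $1-2e^{-cm_0}$.

Take a union bound over the net of Lemma 1 for $\mathcal U_{\rm root}$, with $\delta=1/10$. Then $\sup\psi\le1+\frac1{10}\sup\psi$ on $\mathcal U_{\rm root}$, so $\sup\psi\le10/9$. For $X$ of unit norm, it follows that $\psi(X)\ge0.6\cdot0.9-1/9>1/4$. ∎

## Appendix B. Proof of Proposition 2

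Let $S$ be the supremum in (6), and put $\omega_{ji}=u_{ji}^\top R_jv_{ji}+\xi_{ji}$. The expression in (6) is $1/m_0$ times a centered sum of the independent terms
$$|\omega_{ji}-u_{ji}^\top\Delta_jv_{ji}|-|\omega_{ji}| .$$

We use the contraction principle [22, Theorem 4.12]. For independent random signs $s_i$, 1-Lipschitz functions $\varphi_i$ vanishing at zero, and a convex increasing function $\Psi\ge0$, it states that
$$\mathbb E\Psi\Big(\tfrac12\sup_x\Big|\sum_is_i\varphi_i(x_i)\Big|\Big)\le\mathbb E\Psi\Big(\sup_x\Big|\sum_is_ix_i\Big|\Big),$$
where $x$ ranges over any bounded set.

Symmetrize, apply this principle conditionally on $u$ and $\xi$, and absorb the signs into the $u_{ji}$. For $\lambda>0$, this gives
$$\mathbb Ee^{\lambda S}\le\mathbb Ee^{4\lambda T},\qquad T=\sup_{\Delta\in\mathcal K}\Big|\sum_j\langle Z_j,\Delta_j\rangle\Big|,\qquad Z_j=\frac1{m_0}\sum_iu_{ji}v_{ji}^\top .$$

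The matrix $Z_j$ has the law of $m_0^{-1}\Gamma_j(\sum_iv_{ji}v_{ji}^\top)^{1/2}$, where $\Gamma_j$ is an $M_j\times M_j$ standard Gaussian matrix. Since $T\le\max_j\|Z_j\|/\tau_j$, the bound (5) implies
$$\mathbb ET\le2\sqrt{L/m_0}\;\mathbb E\max_j\frac{\|\Gamma_j\|}{\sqrt{M_j}}\le C\sqrt{L/m_0}.$$
The last step uses $\mathbb E(\|\Gamma_j\|-2\sqrt{M_j})_+\le C$ and $\sum_jM_j^{-1/2}\le2$.

By (5), the Gaussian process defining $T$ has variance at most $4/m_0$. Gaussian concentration therefore gives
$$\mathbb Ee^{4\lambda T}\le\exp(4\lambda\mathbb ET+32\lambda^2/m_0).$$
For large $C_m$, we have $4\mathbb ET\le\varepsilon/2$. Optimizing over $\lambda$ yields $\mathbb P(S>\varepsilon)\le\exp(-m_0\varepsilon^2/512)\le e^{-L}$. ∎

## Appendix C. Proof of Lemma 2

*Curvature.* Suppress $j$, and write $g(x)=\sqrt{1+\|x\|^2}$. By (5) and Minkowski's inequality, every matrix $\Delta$ satisfies
$$\frac1{m_0}\sum_i\|\Delta v_i\|^2\le4\|\Delta\|_{\mathrm F}^2,\qquad\frac1{m_0}\sum_i\|\Delta v_i\|\ge\frac12\|\Delta\|_{\mathrm F}.$$

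Let $\|R\|_{\mathrm F}\le2$. The average of $g(Rv_i)^2$ is at most 17. Hence the set $\mathcal I=\{i:g(Rv_i)^2\le64\cdot17\}$ omits at most $m_0/64$ indices. By Cauchy–Schwarz, the omitted indices contribute at most $\|\Delta\|_{\mathrm F}/4$ to the second average above. Consequently,
$$\frac1{m_0}\sum_{i\in\mathcal I}\|\Delta v_i\|^2\ge\frac1{16}\|\Delta\|_{\mathrm F}^2 .$$

Now $\nabla^2g\succeq g^{-3}I$, and
$$\nabla f(R)=R\,S(R),\qquad S(R)=\frac{\sqrt{2/\pi}}{m_0}\sum_i\frac{v_iv_i^\top}{g(Rv_i)} .$$
It follows that there is an absolute constant $c_0\in(0,1]$ such that, whenever $\|R\|_{\mathrm F},\|R'\|_{\mathrm F}\le2$,
$$c_0I\preceq S(R)\preceq4I,\qquad f(R')\ge f(R)+\langle\nabla f(R),R'-R\rangle+c_0\|R'-R\|_{\mathrm F}^2.\tag{11}$$
Set $\beta_0=c_0^2/8$.

*Localization.* Define the convex function
$$\Phi(\Delta)=\sum_j\big[f_j(R_j-\Delta_j)+\tau_j\|K_j+\Delta_j\|_*\big].$$
Let $\hat\Phi(\Delta)$ be the sum of the objectives (2), evaluated at $K_j+\Delta_j$. By (6) and the noise bound, the functions $\hat\Phi-\hat\Phi(0)$ and $\Phi-\Phi(0)$ differ by at most $3\varepsilon$ on $\mathcal K$.

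Put $k_j=\operatorname{rank}K_j$. Mirsky's inequality, $\|K+\Delta\|_*\ge\sum_i|\sigma_i(K)-\sigma_i(\Delta)|$, gives
$$\|K_j+\Delta_j\|_*-\|K_j\|_*\ge\|\Delta_j\|_*-2\sqrt{k_j}\,\|\Delta_j\|_{\mathrm F}.$$
Also, $\|\nabla f_j(R_j)\|\le4\|R_j\|\le\tau_j/2$. For $\Delta\in\mathcal K$, the bounds (7) and (11) now imply
$$\begin{aligned}\Phi(\Delta)-\Phi(0)&\ge\sum_j\Big(c_0\|\Delta_j\|_{\mathrm F}^2+\frac{\tau_j}2\|\Delta_j\|_*-2\tau_j\sqrt{k_j}\|\Delta_j\|_{\mathrm F}\Big)\\&\ge\frac{c_0}2h(\Delta)-\frac{c_0}4 .\end{aligned}$$

For $\varepsilon<c_0/16$, both $\Phi-\Phi(0)$ and $\hat\Phi-\hat\Phi(0)$ thus exceed $\varepsilon$ on the boundary of $\mathcal K$. By convexity, they also do so outside $\mathcal K$. Hence $\Phi$ has a global minimizer $\Delta^*\in\mathcal K$. The sequence $\hat\Delta_j=\hat Y_j-K_j$ minimizes $\hat\Phi$ to within $\varepsilon$, so it lies in $\mathcal K$ too.

*Conclusion.* We have $\Phi(\hat\Delta)\le\Phi(\Delta^*)+7\varepsilon$. Strong convexity gives
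$$\sum_j\|\hat\Delta_j-\Delta_j^*\|_{\mathrm F}^2\le7\varepsilon/c_0 .$$
The optimality of $\Delta^*$ gives $\|\nabla f_j(R_j-\Delta_j^*)\|\le\tau_j$. By (11), $\|R_j-\Delta_j^*\|\le\tau_j/c_0$.

Finally, write
$$\hat Y_j-Y_j=(\hat\Delta_j-\Delta_j^*)-(R_j-\Delta_j^*).$$
Let $N_j$ be the part of the SVD of the first term with singular values above $\tau_j$. Then $\sum_j\tau_j^2\operatorname{rank}N_j\le7\varepsilon/c_0$, and the remainder has norm at most $(1+1/c_0)\tau_j$. ∎

## Appendix D. Proof of Lemma 3

We use two standard facts.

- For $s\le M$, the singular values of an $M\times s$ standard Gaussian matrix lie within $\sqrt s+x$ of $\sqrt M$, except with probability $2e^{-x^2/2}$ [21, Corollary 5.35].
- A standard Gaussian vector lies within distance $x$ of any closed set of measure at least $1/2$, except with probability $e^{-x^2/2}$ [22, Section 1.1].

The choice of $L$ ensures that
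$$M_j\ge\frac{C_L}{4\varepsilon^2}\cdot\frac{\bar D}{r_t}\qquad(0\le j\le J_t).\tag{12}$$

*(a)* For fixed $U$ and $j$, the first fact with $x=\sqrt L$ gives $\|G_jU\|\le3\cdot2^J$, except with probability $2e^{-L/2}$. Apply Lemma 1 with $\delta=1/2$ and take a union bound.

*(b)* Fix $U$ and $U'$. Let $O$ be an orthonormal basis of the sum of their ranges, and put $\Gamma_j=G_jO$. By (12) and the geometric growth of the $M_j$, the following has probability at least $1/2$: all singular values of all the $\Gamma_j$ lie within $\varepsilon/12$ of one.

Apply the second fact to the whole tuple $(\sqrt{M_j}\,\Gamma_j)_j$. Except with probability $\exp(-\varepsilon^3L/576)$, there is a tuple $(\Gamma_j')$ with this singular value property and
$$\sum_jM_j\|\Gamma_j-\Gamma_j'\|_{\mathrm F}^2\le\varepsilon^3L/288 .$$
Split the SVD of $\Gamma_j-\Gamma_j'$ at the level $\varepsilon/12$. This gives $\Gamma_j=\Gamma_j''+N_j$, where the singular values of $\Gamma_j''$ lie within $\varepsilon/6$ of one and $\sum_j\tau_j^2\operatorname{rank}N_j\le\varepsilon/2$.

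Thus $\Gamma_j^\top\Gamma_j-I$ is the sum of a matrix of norm at most $\varepsilon/2$ and a matrix of rank at most $2\operatorname{rank}N_j$. Since $U$ and $U'$ are contractions, the same holds for $U^\top(G_j^\top G_j-I)U'$.

Now take the nets of Lemma 1 with $\delta=\varepsilon/(150\cdot4^J)$. They contain at most $\exp(C(J+1)\bar D)$ pairs, so the preceding conclusion holds for all of them with overwhelming probability. By (a), replacing an arbitrary pair by its net approximation changes the matrix by at most $2\delta(36\cdot4^J+1)\le\varepsilon/2$ in spectral norm. ∎

## Appendix E. Proof of Lemma 4

Condition on matrices $G_j,H_j$ satisfying Lemma 3 and on vectors $v_{ji}$ satisfying (5).

Call a sequence *nearly bounded* if it equals $A_j+N_j$, with $\|A_j\|\le2$ and $\sum_j\tau_j^2\operatorname{rank}N_j\le\varepsilon$. By Lemma 3(b) with $U'=U$, the sequences $(G_jU)$, $(G_jQ)$ and $(H_jW)$ are nearly bounded for all $U\in\mathcal U_t$, $Q\in\mathcal Q_t$ and $W\in\mathcal W_t$. Multiplying a negligible sequence by a nearly bounded one, on either side, leaves it negligible.

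*Step 1: Decomposition.* Let $X'\in\mathcal M_{2\boldsymbol r}$ have norm at most $\beta$. Write its compact SVD as $X'^{(t)}=U\Sigma W^\top$, with singular values $\sigma_i$. Summing a geometric series shows that, for every $\theta>0$,
$$\sum_j\tau_j^2\,\#\{i:\theta\sigma_i>\tau_j\}\le\tfrac43\theta^2\beta^2 .\tag{13}$$

Let $A_j$ and $A_j'$ be the bounded parts of $G_jU$ and $H_jW$. Let $\Sigma_j$ retain only the singular values that are at most $\tau_j/32$. Put
$$Y_j=G_jX'^{(t)}H_j^\top,\qquad R_j=A_j\Sigma_jA_j'^\top,\qquad K_j=Y_j-R_j .$$
Then $\|R_j\|\le\tau_j/8$ and $\|R_j\|_{\mathrm F}\le4\beta$. By (13),
$$\sum_j\tau_j^2\operatorname{rank}K_j\le1366\beta^2+2\varepsilon .$$
Hence (7) holds when $\beta$ and $c_\varepsilon$ are small. This decomposition does not depend on $u$ or $\xi$.

*Step 2: Uniformity.* Apply Lemma 1 to the ball of radius $\beta$ in $\mathcal M_{2\boldsymbol r}$, with
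$$\delta=\frac{\varepsilon}{288(J+1)4^J\sqrt{2r_t}} .$$
The net has at most $\exp(C(J+1)\bar D)\le e^{L/2}$ points. With overwhelming probability, (6) holds for the matrices $R_j$ of every net point, and the $u_{ji}$ satisfy (5).

The bounds (5) and Cauchy–Schwarz give $\|\mathcal B_j(Y)\|_1/m_0\le4\|Y\|_*$. By Lemma 3(a), the seminorm $\sum_j\|\mathcal A_{t,j}(\cdot)\|_1/m_0$ is therefore at most $144(J+1)4^J\sqrt{2r_t}$ on the ball.

Given $X$, its net approximation $X'$ thus satisfies
$$\|X-X'\|_{\mathrm F}\le\varepsilon,\qquad\sum_j\|\mathcal A_{t,j}(X-X')\|_1\le\varepsilon m_0/2 .$$
Treat $\mathcal A_{t,j}(X-X')$ as additional noise, and use the notation of Step 1 for $X'$. Lemma 2 shows that $(\hat Y_j-Y_j)$ is negligible.

*Step 3: The selected subspace.* Put $Z_j=(G_jQ)^\top\hat Y_j$. The sequence $Z_j-(G_jQ)^\top K_j$ is negligible. Hence $Z_j$ is within $C\tau_j$, in spectral norm, of a matrix of rank at most $(\beta_0+C\varepsilon)4^j\le4^j$. The range of $P$ contains the leading $4^j$ left singular vectors of $Z_j$, so
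$$\|(I-P)Z_j\|\le C\tau_j .\tag{14}$$

Next, $Z_jH_jW$ differs by a negligible sequence from
$$(Q^\top G_j^\top G_jU)\,\Sigma\,(W^\top H_j^\top H_jW).$$
By Lemma 3(b), this in turn differs by a negligible sequence from
$$(Q^\top U+B_j)\,\Sigma\,(I+B_j'),\qquad\|B_j\|,\|B_j'\|\le\varepsilon .$$

The last expression equals $Q^\top U\Sigma+B_j\Sigma(I+B_j')+Q^\top U\Sigma B_j'$. In the two error terms, split $\Sigma$ at the level $\tau_j/\varepsilon$. The small singular values contribute at most $3\tau_j$ in spectral norm. By (13), the large ones contribute matrices whose ranks, weighted by $\tau_j^2$, sum to at most $3\varepsilon^2$.

Therefore $(Z_jH_jW-Q^\top U\Sigma)$ is negligible. Together with (14), this shows that the constant sequence
$$T=(I-P)Q^\top U\Sigma$$
is negligible.

*Step 4: Summing over scales.* For an absolute constant $C_1\ge1$, the numbers $l_j=\#\{i:\sigma_i(T)>C_1\tau_j\}$ satisfy $\sum_j\tau_j^2l_j\le C_1\varepsilon$. Moreover, $\|T\|\le1$ and $\operatorname{rank}T\le2r_t$. Grouping the singular values dyadically gives
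$$\|T\|_{\mathrm F}^2\le2r_tC_1^2\tau_{J_t}^2+4C_1^2\sum_j\tau_j^2l_j\le C\varepsilon .$$
Finally, $\|(I-P)Q^\top X^{(t)}\|_{\mathrm F}\le\|T\|_{\mathrm F}+\|X-X'\|_{\mathrm F}\le C\sqrt\varepsilon$. ∎

## Appendix F. Proof of Theorem 2

*Compression along the tree.* Fix $t$, and let $N=\lceil C(d/\varepsilon)^2L\rceil$. In the subtree of $t$, put $F_v=I$ at the leaves. At an internal vertex, put
$$F_v=\Gamma_v\bigotimes_{c\text{ child of }v}F_c,$$
where the $\Gamma_v$ are independent, with $N$ rows and i.i.d. $\mathcal N(0,1/N)$ entries. Let $e_v$ be the supremum of $\|U^\top(F_v^\top F_v-I)U'\|$ over $U,U'\in\mathcal U_v\cup\mathcal Q_v$.

Before $\Gamma_v$ is applied, the corresponding error is at most $\prod_c(1+e_c)-1$. For fixed matrices $A,A'$ of norm at most two, with at most $\bar D$ columns, the first fact in Appendix D gives
$$\|A^\top(\Gamma_v^\top\Gamma_v-I)A'\|\le C\sqrt{L/N}$$
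except with probability $2e^{-L/2}$.

Take $A=(\bigotimes_cF_c)U$ and $A'=(\bigotimes_cF_c)U'$, and apply Lemma 1 with $\delta=1/2$ in each argument. Provided $\prod_c(1+e_c)\le2$, we obtain, with overwhelming probability,
$$1+e_v\le\Big(1+\frac{\varepsilon}{4d}\Big)\prod_c(1+e_c).$$
By induction, $e_t\le\varepsilon$. The same construction on the re-rooted complementary tree gives a matrix $F_t'$ with error at most $\varepsilon$ on $\mathcal W_t$.

*Recovery guarantee.* In every measurement, replace $X^{(t)}$ by $F_tX^{(t)}F_t'^\top$, adjusting the sizes of the Gaussian matrices and vectors. The decoder uses $G_jF_t$ and $H_jF_t'$ in place of $G_j$ and $H_j$.

For $X\in\mathcal M_{\boldsymbol\rho}$, this replacement changes the Frobenius norm by a factor in $[1-\varepsilon,1+\varepsilon]$. The pointwise estimate in Appendix A therefore remains valid, and so does (4).

Apply Lemma 3 to the sets $\frac12F_t(\mathcal U_t\cup\mathcal Q_t)$ and $\frac12F_t'\mathcal W_t$. Its conclusions then hold for $G_jF_t$ and $H_jF_t'$, with $12\cdot2^J$ in (a) and the threshold $5\varepsilon$ in (b). Appendix E uses these matrices only through (a) and (b), so only absolute constants change there. Section IV-C then applies as written.

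*Complexity.* Each vertex has at most two children, so every $\Gamma_v$ has polynomial size. If $U_v=(\bigotimes_cU_c)T_v$ is stored through its factors, then
$$F_vU_v=\Gamma_v\Big(\bigotimes_cF_cU_c\Big)T_v$$
can be computed recursively in polynomial time. This gives the residual in Step 1, the matrices in Step 3, and the linear program in Step 4, for which $\dim\mathcal V\le\bar D$. Step 2 already has polynomial size. Addition and the hierarchical SVD in Step 5 take polynomial time in the hierarchical format [19], [20, Chapter 11]. ∎
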